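# How to Find Holes in the Dressian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dressian $\mathrm{Dr}(3,n)$ is the space of all tropical planes in $\mathbb{TP}^{n-1}$. For $n\le 7$ its homology lies in the single degree $2n-9$. We show that for large $n$ the homology begins in degree $\Theta(n)$, ends in degree $\Theta(n^2)$, and has total rank $\exp\Theta(n^2\log n)$. The high-dimensional classes are explicit spheres, indexed by Latin squares. We also express the Euler characteristic as a count of arcs in a "projective plane of order zero".

## 1. Introduction

The space of tropical lines is the space of phylogenetic trees, and its link is a wedge of spheres. The first spaces of tropical planes look similar. Speyer and Sturmfels [SS] found that the reduced homology of $\mathrm{Dr}(3,6)$ is $\mathbb Z^{126}$, in degree three. Herrmann, Jensen, Joswig and Sturmfels [HJJS] found $\mathbb Z^{7440}$, in degree five, for $\mathrm{Dr}(3,7)$. In both cases the degree is $2n-9$, the dimension of the tropical Grassmannian. This is the behavior that Hacking [Hac] established for schön varieties.

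It was also shown in [HJJS] that the dimension of $\mathrm{Dr}(3,n)$ is quadratic in $n$. Later work treats the fans for $n=8$ [HJS, BBRS], the dimension and the number of cells in higher rank [JS, Pen], and Dressians of individual matroids [OPS, BS]. However, large cells need not produce homology. For $n=7$ the thirty cells of excess dimension only fill holes of the Grassmannian.

In this paper we determine the order of magnitude of the first nonzero degree, the last nonzero degree and the total rank of the homology; see Corollary 2.3. In particular, the quadratic dimension cannot be removed by any homotopy equivalence, and on a logarithmic scale there are as many holes as cells. We do not obtain the exact constants, and we leave open whether there is homology below degree $2n-9$.

Section 2 contains the definitions and states the results. In Section 3 we project the Dressian to the space of trees, which gives the vanishing in low degrees. Section 4 attaches rigid matroids to Latin squares. Our main construction is in Section 5. There we double the points of such a matroid, so that each line may choose between two twins, and these choices sweep out a sphere through a maximal cell. In Section 6 we show that Glynn's recursion for counting arcs in finite planes also computes Euler characteristics of Dressians. This explains the number $7440$.

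## 2. Valuations

A list of elements of $\mathbb R\cup\{\infty\}$ is *balanced* if its minimum occurs at least twice. A symmetric function $\delta$ on pairs is an *ultrametric* if its values on every triangle are balanced. An ultrametric satisfies the *four point condition*: the list $\delta_{ij}+\delta_{kl},\ \delta_{ik}+\delta_{jl},\ \delta_{il}+\delta_{jk}$ is balanced.

Let $\pi$ be a function from the triples of a finite set to $\mathbb R\cup\{\infty\}$, not identically $\infty$. We set $\pi(xyz)=\infty$ if two of the arguments agree. The function $\pi$ is a *valuated matroid* if
$$\big(\pi(xyz)+\pi(X\setminus x)\big)_{x\in X}\quad\text{is balanced for all } y,z \text{ and all 4-sets } X. \tag{1}$$
Equivalently [DW, BB], the triples of finite value are the bases of a matroid $M$, and
$$\pi(hij)+\pi(hkl),\quad \pi(hik)+\pi(hjl),\quad \pi(hil)+\pi(hjk)\quad\text{is always balanced.} \tag{2}$$
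We call (2) a relation *at* $h$, and $\pi$ a *valuation of* $M$. If $M$ is simple and $h,i,j$ are distinct points on a line $L$, then (2) says that
$$\pi(hiz)-\pi(hjz)\ \text{ does not depend on } z\notin L. \tag{3}$$

The *Dressian* $\mathrm{Dr}(3,n)$ is the fan of all real-valued solutions of (2) on $[n]$. It is invariant under adding *linear* functions $\lambda_x+\lambda_y+\lambda_z$. Let $D_n$ be the quotient by these, and let $\Lambda_n$ be its intersection with the unit sphere. As in [HJJS], topological statements about the Dressian refer to $\Lambda_n$. The one-point compactification of $D_n$ is the suspension of $\Lambda_n$.

**Theorem 2.1.** *Let $n\ge5$. Then $\tilde H_i(\Lambda_n;\mathbb Z)=0$ for $i\le n-6$, and $\tilde H_{2n-9}(\Lambda_n;\mathbb Z)\ne0$.*

**Theorem 2.2.** *Let $p$ be a prime with $1000\le p\le (n-1)/6$. Then the homology of $\Lambda_n$ in degree*
$$2n-9+(p^2-3p+3)$$
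*has rank at least $1!\,2!\cdots(p-2)!$.*

**Corollary 2.3.** *The first nonzero reduced homology group of $\Lambda_n$ has degree $\Theta(n)$, and the last one has degree $\Theta(n^2)$. The sum of the Betti numbers is $\exp\Theta(n^2\log n)$.*

*Proof.* The first claim is Theorem 2.1. For the other two lower bounds take $p\sim n/6$ in Theorem 2.2. This gives the degree $(1/36-o(1))n^2$. For the upper bounds, $\dim\Lambda_n=O(n^2)$ by [HJJS, Theorem 3.6]. Moreover, a cell is determined by $n$ combinatorial trees with $n-1$ labeled leaves each [HJJS, Theorem 4.4], so there are $n^{O(n^2)}$ cells. ∎

Our last result is an exact identity. For a matroid $M$ of rank three and a prime power $q$, let $g_q(M)$ be the number of points of the Grassmannian over $\mathbb F_q$ with matroid $M$. Let $g_0(M)$ be the compactly supported Euler characteristic of the space of valuations of $M$ modulo constants. Thus $g_0(U_{3,n})=(-1)^n\tilde\chi(\Lambda_n)$. Following [KKLPW], a simple matroid of rank three is a *superfiguration* if each point lies on at least three lines with three or more points.

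**Theorem 2.4.** *There are polynomials $P_n,P_{n,N}\in\mathbb Z[q]$, where $N$ runs over the superfigurations with at most $n$ points, such that*
$$g_q(U_{3,n})=P_n(q)+\sum_N P_{n,N}(q)\,g_q(N)$$
*holds for all prime powers $q$ and also for $q=0$.*

We shall use that single-element extensions are cut out by tropically linear conditions. This is known, see [JLLO, Wan], and we include the short argument.

**Lemma 2.5.** *Let $\pi$ be a valuation of a simple matroid, and let $x$ be a new element. Setting $\pi(xjk)=\rho_{jk}$ gives a valuated matroid if and only if, for all distinct $i,j,k,l$,*
$$\rho_{ij}+\pi(ikl),\quad \rho_{ik}+\pi(ijl),\quad \rho_{il}+\pi(ijk)\quad\text{is balanced.} \tag{4}$$

*Proof.* The conditions (4) are instances of (2). Suppose they hold. On a line $L$ they give $\rho_{jk}=\lambda_L+\pi(jkm)$, for any fixed $m\notin L$. If $\lambda_L=\infty$ for two lines through a point, then the same holds for all lines through that point. Hence the support is a matroid, by Crapo's description of extensions [Cra].

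It remains to check the relation at $x$ on points $i,j,k,l$. If these lie on a line, it is a relation of $\pi$ at $m$. If only $i,j,k$ are collinear, it is (4) at $l$, shifted by $\lambda_L$. If no three are collinear, then (4) says that $\delta_{ij}=\rho_{kl}-\pi(jkl)-\pi(ikl)$ is an ultrametric, and the four point condition applies. ∎

The solutions of a system such as (4) are closed under adding constants and under coordinatewise minima. We call such a set *tropically convex*. If it has a point other than $(\infty,\dots,\infty)$, then its image in compact tropical projective space is contractible. Indeed, in the coordinates $e^{-\rho}$ the homotopy $\max((1-t)v,\,tv_0)$ contracts it to $v_0$. In these coordinates all sets below are semialgebraic.

## 3. Lifting Trees

We first prove the vanishing statement.

*Proof of Theorem 2.1, first part.* Write $\pi\in\mathrm{Dr}(3,n)$ as a pair $(\kappa,r)$, where $\kappa_{ij}=\pi(ijn)$ and $r$ is the restriction to $[n-1]$. The relations at $n$ say that $\kappa\in\mathrm{Dr}(2,n-1)$. The relations at $i\neq n$ which involve $n$ say that
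$$\kappa_{ij}+r_{ikl},\quad \kappa_{ik}+r_{ijl},\quad\kappa_{il}+r_{ijk}\quad\text{is balanced.} \tag{5}$$
So $r_{ijk}-\kappa_{ij}-\kappa_{ik}$ is an ultrametric in $j,k$, and the remaining relations at $i$ follow. Hence $D_n$ maps to $\mathrm{Dr}(2,n-1)$ modulo linear functions, and the fiber $F$ over $\kappa$ is the set of real solutions of (5) modulo constants.

Let $\bar F$ be the set of solutions of (5) in compact tropical projective space. For a set $S$ of triples let $\bar F_S\subseteq \bar F$ be the part where $r=\infty$ on $S$. Each $\bar F_S$ is tropically convex, so it is empty or contractible.

We claim that $\bar F_S\ne\emptyset$ if $|S|\le n-4$. By [SS, Theorem 3.4] there is a $2\times(n-1)$ matrix over a valued field whose minors have the valuations $\kappa$. Append a third row. Modulo the first two rows it ranges over a vector space of dimension $n-3$, and the vanishing of a $3\times3$ minor is a linear condition on it. So we can make the minors in $S$ vanish without making all minors vanish. Their valuations give a point of $\bar F_S$.

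The boundary $\partial=\bar F\setminus F$ is covered by the sets $\bar F_{\{B\}}$, where $B$ runs over the triples. The nerve of this cover contains the full $(n-5)$-skeleton of a simplex. By the nerve theorem [Bjö], $\tilde H^j(\partial)=0$ for $j\le n-6$, with coefficients in any field. Therefore $H^j_c(F)=H^j(\bar F,\partial)=0$ for $j\le n-5$.

This holds for every fiber. The Leray spectral sequence with compact supports gives $\tilde H^{j-1}(\Lambda_n)=H^j_c(D_n)=0$ for $j\le n-5$. Since the field is arbitrary, the integral homology vanishes in degrees up to $n-6$. ∎

To produce homology we use the following notion. A *$k$-sheet* is a continuous, positively homogeneous map $\Phi:\mathbb R^k\to\mathrm{Dr}(3,n)$ which is injective as a map to $D_n$. Such a map is proper, so it is a closed embedding into $D_n$. A point of the sheet is *exposed* if the sheet is a neighborhood of that point in $D_n$. Several sheets are *independent* if each has an exposed point which lies on none of the others.

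**Lemma 3.1.** *If there are $N$ independent $k$-sheets in $D_n$, then $\tilde H_{k-1}(\Lambda_n;\mathbb Z)$ has rank at least $N$. Moreover, there are $N$ independent $(k+2)$-sheets in $D_{n+1}$.*

*Proof.* Each sheet gives a $k$-sphere in the one-point compactification of $D_n$. Collapsing the complement of a small open ball around the $j$-th exposed point gives a map to $S^k$. It has degree $\pm1$ on the $j$-th sphere and degree $0$ on the others. This proves the first claim.

For the second, let $x=n+1$ and extend $\pi=\Phi(\omega)$ by
$$\pi(xyz)=\min\big(\pi(1yz),\ \alpha+\pi(2yz),\ \beta+\pi(3yz)\big),\qquad(\alpha,\beta)\in\mathbb R^2. \tag{6}$$
This lies in $\mathrm{Dr}(3,n+1)$ by Lemma 2.5. The values on $x23$, $x13$, $x12$ exceed $\pi(123)$ by $0,\alpha,\beta$, so we obtain a $(k+2)$-sheet.

Over an exposed point choose $\alpha,\beta$ such that every minimum in (6) is attained only once. Consider any nearby point of $\mathrm{Dr}(3,n+1)$. After adding a small linear function, its restriction to $[n]$ lies on the old sheet, and $\pi(x23)=\pi(123)$. Now (1), with $X=\{x,1,2,3\}$, forces (6) for nearby values of $\alpha,\beta$. So the new point is exposed. Independence is seen by restricting to $[n]$. ∎

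*Proof of Theorem 2.1, second part.* The space $D_4$ is a point. Apply Lemma 3.1 repeatedly to this $0$-sheet. ∎

The sphere just obtained is the well-known sphere of tropical line arrangements; see [HJJS, §4], [HJS] and [FR].

## 4. Latin Squares

Let $p$ be a prime and let $V=\{o\}\cup V_1\cup V_2\cup V_3$, where the three *classes* $V_i$ have $p$ points each. A Latin square of order $p$ is a set of $p^2$ triples in $V_1\times V_2\times V_3$ which covers each pair from different classes exactly once. It defines a simple matroid $M$ of rank three on $V$. The *short lines* of $M$ are these triples, and its *long lines* are $\ell_i=V_i\cup\{o\}$.

Projection from a point $c\in V_3$ is a bijection $\varphi_c:V_1\to V_2$. We fix $c_1,c_2\in V_3$ and consider only Latin squares for which $\gamma=\varphi_{c_2}^{-1}\varphi_{c_1}$ is a $p$-cycle. A Latin rectangle with $r$ rows has at least $(p-r)!$ extensions by one row [Hal]. So there are at least $1!\,2!\cdots(p-2)!$ such squares.

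The next lemma adapts the rigidity of finite projective spaces, which is due to Dress and Wenzel [DW].

**Lemma 4.1.** *Every valuation $v$ of $M$ agrees with a linear function on the bases.*

*Proof.* For $c\notin\ell_i$, the function
$$\delta_i(x,y)=v(cxy)-v(cox)-v(coy)$$
is an ultrametric on $V_i$. By (3), applied to $\ell_i$, a change of $c$ only adds a constant to the values $v(cxy)$ with $x,y\in\ell_i$. By (3), applied to the short lines through $c\in V_3$, the bijection $\varphi_c$ carries $\delta_1$ to $\delta_2$ up to a constant. Hence $\gamma$ preserves $\delta_1$ up to a constant, and this constant is zero because $\gamma$ has finite order.

The relation "$x=y$ or $\delta_1(x,y)>\min\delta_1$" is a $\gamma$-invariant equivalence relation with at least two classes. As $p$ is prime, the classes are singletons. So $\delta_1$ is constant. After subtracting a linear function we may therefore assume that $v(cxy)=0$ for all distinct $x,y\in\ell_1$ and all $c\notin\ell_1$.

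Every line meets $\ell_1$. Thus (3) gives, for $c\notin\ell_1$ and every basis $cyz$,
$$v(cyz)=\mu(c,y)+\mu(c,z).$$
Here $\mu(c,y)=v(cyx)$ for any $x\in\ell_1$ off the line $cy$. The function $\mu$ vanishes for $y\in\ell_1$, and it is symmetric on $V_2\cup V_3$. Hence it takes equal values on the three pairs of any basis inside $V_2\cup V_3$. Every triple there which meets both classes is a basis, so $\mu$ is a constant $\mu_0$ on $V_2\cup V_3$. We conclude that $v(B)=\mu_0(|B\setminus\ell_1|-1)$, which is linear. ∎

For the rest of this section and the next one let $p\ge1000$. We make some auxiliary choices.

On each long line $\ell_i$ choose two *ends* $a,\bar a\in V_i$. Split its remaining points into sets $P(a)$ and $P(\bar a)$, each with at least $p/3$ points of $V_i$.

On each short line choose one point as its *apex*, and call the other two its *ends*. Any $t$ short lines cover at least $3t/p$ points. By the marriage theorem we can therefore arrange that each point is the apex of at most $\lceil p/3\rceil$ lines. For each $a\in V\setminus\{o\}$ choose two short lines $L_+(a)\neq L_-(a)$ which have $a$ as an end. These two lines, and the lines with apex $a$, are called *busy at* $a$.

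**Lemma 4.2.** *There are pairwise distinct short lines $L_0(a)\not\ni a$, for $a\in V\setminus\{o\}$, such that the following holds whenever $b\in L_0(a)$.*

1. *The line $ab$ is not busy at $a$.*
2. *If the line $ab$ is long and $a$ is one of its ends, then $b\in P(\bar a)$.*
3. *We have $a\notin L_0(b)$.*

*Proof.* We choose the lines one by one, keeping each point on at most $100$ of them. At most $3p/100$ points of each class reach this limit. When $a$ is treated, we exclude these points, and also the at most $100$ earlier points $b$ with $a\in L_0(b)$. Pick a point $c\neq a$ in the class of $a$ which is not excluded, and which lies in $P(\bar a)$ if condition 2 requires it.

Among the $p$ short lines through $c$, at most $2(p/3+3)$ violate condition 1. At most $6p/100+100$ contain an excluded point, and at most $100$ were chosen before. The sum is less than $p$. ∎

## 5. Spheres of Planes

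Give each $a\in V\setminus\{o\}$ a *twin* $a'$. The resulting set $E$ has $6p+1$ elements. We construct a sheet in $\mathrm{Dr}(3,6p+1)$ with the following real parameters:

- $s_a$ and $u_a$, for each $a\in V\setminus\{o\}$;
- $w_L$, for each short line $L$;
- $w_{k,\ell}$, for each long line $\ell$ and each $k\in\ell$ other than its ends.

Their number is $K=p^2+9p-3$. We write $t^\pm=\max(\pm t,0)$.

The picture is as follows. If $s_c>0$, then $c'$ is infinitesimally close to $c$. A short line with apex $c$ passes closer to $c$ or closer to $c'$, according to the sign of $w_L$. In this way the half-line which measures the depth of a collinearity becomes a full line. The parameter $u_c$ records the direction from $c$ to $c'$. For $s_c<0$ the twin leaves $c$ and approaches $L_0(c)$.

Put $\varepsilon(a,a')=s_a^+$, and $\varepsilon(x,y)=0$ for all other pairs. For each line $L$ we define a function $\sigma_L:E\to[0,\infty]$, which measures closeness to $L$. All values not specified are zero.

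For a short line $L$ with apex $c$, and for each end $a$ of $L$, set
$$\sigma_L(c)=s_c^++w_L^+,\qquad \sigma_L(c')=s_c^++w_L^-,\qquad\sigma_L(a)=\infty,$$
$$\sigma_L(a')=\begin{cases}s_a^++u_a^\pm&\text{if }L=L_\pm(a),\\ s_a^+&\text{otherwise.}\end{cases}$$
If $L=L_0(d)$, then also set $\sigma_L(d')=s_d^-$.

For a long line $\ell$ and each of its ends $a$, with other end $\bar a$, we introduce a *spare line* $\ell^a$. For $k\in P(a)$ set
$$\sigma_\ell(a)=\infty,\qquad \sigma_\ell(k)=s_a^++w_{k,\ell}^+,$$
$$\sigma_{\ell^a}(a')=\sigma_{\ell^a}(\bar a)=\infty,\qquad\sigma_{\ell^a}(a)=s_a^+,\qquad \sigma_{\ell^a}(k)=s_a^++w_{k,\ell}^-.$$
On the lines $\ell,\ell^a,\ell^{\bar a}$, every twin $b'$ without a value so far receives $\sigma(b')=\min(\sigma(b),s_b^+)$. These three lines form a *bundle*. Each short line is a bundle by itself.

Finally, define $\pi=\Phi(s,u,w)$ by
$$\pi(xyz)=\max\Big(\varepsilon(x,y)+\varepsilon(x,z)+\varepsilon(y,z),\ \max_L\pi_L(xyz)\Big),$$
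$$\pi_L(xyz)=\min\big(\sigma_L(x)+\varepsilon(y,z),\ \sigma_L(y)+\varepsilon(x,z),\ \sigma_L(z)+\varepsilon(x,y)\big).$$
Here $L$ runs over the short, long and spare lines. Each $\sigma_L$ is infinite at exactly two elements, so $\pi$ is finite. The map $\Phi$ is continuous and positively homogeneous.

**Lemma 5.1.** *For all values of the parameters the following holds.*

*(a) If $\sigma_L(a)\ne\sigma_L(a')$, then both values are at least $s_a^+$. If both values exceed $s_a^+$, then $L$ is short.*

*(b) For $x\neq y$, all lines $L$ with $\min(\sigma_L(x),\sigma_L(y))>\varepsilon(x,y)$ belong to one bundle.*

*Proof.* Part (a) is read off from the definitions. For twins $a,a'$, the only candidates in (b) are $L_+(a)$ if $u_a>0$, and $L_-(a)$ if $u_a<0$.

Now let $x\in\{a,a'\}$ and $y\in\{b,b'\}$ with $a\neq b$. Suppose that a line outside the bundle of $ab$ qualifies. Up to symmetry, this line is $L_0(a)$, with $x=a'$ and $s_a<0$. Since $L_0$ is injective, $b\in L_0(a)$. By conditions 1 and 2 of Lemma 4.2, no line in the bundle of $ab$ qualifies. By condition 3, neither does $L_0(b)$. So $L_0(a)$ is the only one. ∎

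**Proposition 5.2.** *The map $\Phi$ takes values in $\mathrm{Dr}(3,6p+1)$.*

*Proof.* Fix $x\in E$. It suffices to show that
$$d(y,z)=\pi(xyz)-\varepsilon(x,y)-\varepsilon(x,z)$$
is an ultrametric on $E\setminus\{x\}$. Put
$$\tau_L(y)=\min(\sigma_L(x),\sigma_L(y))-\varepsilon(x,y),\qquad e(y,z)=\max\Big(0,\ \max_L\min(\tau_L(y),\tau_L(z))\Big).$$
If $y$ and $z$ are not twins, then $d(y,z)=e(y,z)$. If they are twins, then
$$d(y,z)=\max\big(\varepsilon(y,z),\ \max_L m_L\big)\ \ge\ e(y,z),$$
where $m_L=\min(\sigma_L(x)+\varepsilon(y,z),\sigma_L(y),\sigma_L(z))$.

We first show that $e$ is an ultrametric. Fix $\theta>0$ and let $Y_L=\{y:\tau_L(y)\ge\theta\}$. We must show that two of these sets which meet are contained in a common one. Suppose that $y$ lies in the sets of two different lines. By Lemma 5.1 these lines belong to a bundle $\{\ell,\ell^a,\ell^{\bar a}\}$, and the twin of $x$ lies in none of its three sets. The definitions give $\sigma_\ell\ge\min(\sigma_{\ell^a},s_a^+)$. Hence $Y_{\ell^a}\subseteq Y_\ell$ whenever $\theta\le s_a^+$. There are two cases.

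- The lines are $\ell$ and $\ell^a$. The function $\min(\sigma_\ell,\sigma_{\ell^a})$ is at most $s_a^+$ outside $\{\bar a,\bar a'\}$, and one of $x,y$ lies outside this pair. So $\theta\le s_a^+$.
- The lines are $\ell^a$ and $\ell^{\bar a}$. The function $\min(\sigma_{\ell^a},\sigma_{\ell^{\bar a}})$ equals $s_a^+$ on $\{a,a'\}$, equals $s_{\bar a}^+$ on $\{\bar a,\bar a'\}$, and vanishes elsewhere. So $\theta\le\min(s_a^+,s_{\bar a}^+)$.

In both cases the two sets lie in $Y_\ell$. Thus $e$ is an ultrametric.

Now let $y,z$ be twins with $d(y,z)>e(y,z)$, and write $\varepsilon=\varepsilon(y,z)$. We claim that $\tau_L(y)=\tau_L(z)$ for all $L$. Suppose this fails for some $L$. Then $\sigma_L(y)\neq\sigma_L(z)$, and the smaller of the two is less than $\sigma_L(x)$. By Lemma 5.1(a),
$$\varepsilon\le m_L=\min(\tau_L(y),\tau_L(z))\le e(y,z).$$
Therefore $d(y,z)=m_{L'}>\varepsilon$ for some $L'\ne L$. Then $L'$ is short, and both $\tau_{L'}(y)$ and $\tau_{L'}(z)$ are positive. One of $\tau_L(y),\tau_L(z)$ is positive too, which contradicts Lemma 5.1(b).

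The claim gives $e(y,v)=e(z,v)\le e(y,z)$ for every other element $v$. So increasing the value on $\{y,z\}$ keeps all triangles balanced. A triangle contains at most one pair of twins, and hence $d$ is an ultrametric. ∎

**Proposition 5.3.** *The maps $\Phi$ belonging to different Latin squares are independent $K$-sheets.*

*Proof.* Let $\Phi$ and $\Psi$ belong to two Latin squares, possibly equal. We first show that a value of $\Phi$ and a value of $\Psi$ which differ by a linear function $\lambda$ are equal. Let $x,y\in E$, and let $a,b\in V$ be the underlying points. Choose $z\in V_1$ and $v\in V_2$ such that, in both squares, the line $zv$ avoids $a,b$ and differs from $L_0(a),L_0(b)$. This rules out at most $4(p+1)$ of the $p^2$ pairs. Both maps vanish identically on $xzv$ and $yzv$, so $\lambda_x=\lambda_y$. Hence all $\lambda_x$ are equal, and then they are zero.

*Injectivity.* The parameters can be read off from $\pi$. Indeed, $\pi(aa'o)=s_a^+$. For a short line $L$ with ends $a,b$ we have $\pi(abx)=\sigma_L(x)$, which gives $w_L$, $u_a$ and $s_a^-$. For a long line $\ell$ and $k\in P(a)$ we have
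$$\pi(a\bar ak)=s_a^++w_{k,\ell}^+,\qquad \pi(a'\bar ak)=s_a^++w_{k,\ell}^-.$$
So $\Phi$ is a sheet.

*An exposed point.* Choose all parameters positive and linearly independent over $\mathbb Q$, and let $\pi_0$ be their image. On $V$, the function $\pi_0$ is zero on the bases of $M$ and positive on the other triples. For $a\neq o$, let $a^*$ be the other end of $L_+(a)$. Then
$$\pi_0(a'a^*o)=0,\qquad\pi_0(aa'o)=s_a,\qquad\pi_0(aa'a^*)=s_a+u_a.$$

Let $\pi\in\mathrm{Dr}(3,6p+1)$ be close to $\pi_0$. In a relation (2) on $V$, a term consisting of two bases is smaller than every term containing a nonbasis. So the values of $\pi$ on the bases form a valuation of $M$. By Lemma 4.1, there is a small linear function whose subtraction makes $\pi$ vanish on the bases of $M$ and on all triples $a'a^*o$. It is unique, and it depends linearly on $\pi$. We claim that the normalized $\pi$ is determined by the following $K$ coordinates:

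- $\pi(L)$, for the short lines $L$;
- $h_k=\pi(a\bar ak)$, for each long line with ends $a,\bar a$ and each of its other points $k$;
- $\pi(aa'o)$ and $\pi(aa'a^*)$, for $a\ne o$.

At $\pi_0$ these coordinates are linearly independent over $\mathbb Q$.

For $x,y,z$ on a long line, apply (1) to the pair $a,\bar a$ and to $X=\{x,y,z,c\}$, where $c$ is off that line. With $h_a=h_{\bar a}=\infty$ this gives $\pi(xyz)=\min(h_x,h_y,h_z)$, because the minimum is attained only once. This determines $\pi$ on $V$.

Next we add the twins one at a time. For earlier elements $y,z$, relation (1) with $X=\{a',a,a^*,o\}$ gives
$$\pi(a'yz)=\min\big(\pi(ayz),\ \pi(a^*yz)+\pi(aa'o),\ \pi(oyz)+\pi(aa'a^*)\big),$$
provided that the minimum is attained only once. By induction, the finite values on earlier elements are integer combinations of earlier coordinates. So the proviso holds at $\pi_0$, and hence near $\pi_0$. This proves the claim.

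Thus a neighborhood of $\pi_0$ in $D_{6p+1}$ admits a continuous injection into $\mathbb R^K$. Its composition with $\Phi$ is open, by invariance of domain. So $\pi_0$ is exposed.

*Independence.* If $\Psi$ belongs to a different Latin square, take a short line of $M$ which is not in that square. On this triple $\pi_0$ is positive, while $\Psi$ vanishes identically. By the first paragraph, $\pi_0$ does not lie on the sheet $\Psi$. ∎

*Proof of Theorem 2.2.* By Proposition 5.3 and Lemma 3.1 there are at least $1!\,2!\cdots(p-2)!$ independent sheets in $D_n$ of dimension
$$K+2(n-6p-1)=2n-8+(p^2-3p+3).$$
Now apply the first part of Lemma 3.1. ∎

Two questions suggest themselves:

- Does $\Lambda_n$ have reduced homology below degree $2n-9$ for some $n$?
- What is the smallest $n$ for which $\Lambda_n$ has reduced homology in two different degrees?

## 6. Counting Arcs

Glynn's recursion [Gly] rests on the fact that two lines of a projective plane meet. Its tropical counterpart is a case of the Levi intersection property, which Wang [Wan] studied for tropical linear spaces.

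**Proposition 6.1.** *Let $\pi$ be a valuation of a simple matroid of rank three, and let $L_1\ne L_2$ be lines. Then (4) has a solution $\rho\not\equiv\infty$ which is infinite on all pairs in $L_1$ and on all pairs in $L_2$.*

*Proof.* Choose $o\in L_1\setminus L_2$ and $f\in L_1\setminus\{o\}$. Call the lines through $o$ *vertical*. Put $r_j=\pi(ofj)$ and $\xi_{ij}=\pi(oij)$. For nonvertical lines $ij$ and $jk$ let
$$t(i,j,k)=\pi(ijk)-\xi_{ij}-\xi_{jk}.$$
By (3) this depends only on the two lines, and by (2) the function $t(\cdot,j,\cdot)$ is an ultrametric. We call $r_j+t(i,j,k)$ the *weight* of the corner $ijk$.

We claim the following for every closed walk of points along nonvertical lines: if all corners but one have weight at least $\mu$, then so does the last one.

Replace $r_j$ by $\min(r_j,T+\pi(ogj))$, with $g\notin L_1$, and let $T\to\infty$ at the end. So we may assume that $r$ is finite, and that $r_i+\xi_{jk},\,r_j+\xi_{ik},\,r_k+\xi_{ij}$ is still always balanced. After subtracting the linear function given by $r$ from $\pi$, the function $\xi$ is an ultrametric and the weights are the values of $t$.

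We use induction on the length of the walk. For length two both weights are infinite. In a longer walk, call the corners other than the last one *inner*. We find a shortcut in one of two ways.

- Some inner corner $abc$ has $\xi_{ac}=\min(\xi_{ab},\xi_{bc})$. Then $t(b,a,c)$ and $t(a,c,b)$ are at least $t(a,b,c)\geq\mu$. We delete $b$.
- Otherwise, take consecutive inner corners $abc$ and $bcd$. Then $\xi_{ab}=\xi_{bc}=\xi_{cd}=:\xi_0$, while $\xi_{ac},\xi_{bd}>\xi_0$. Hence $\xi_{ad}=\xi_0$. The relation at $b$ gives
$$\xi_0+\pi(abd)\ge\min\big(\xi_{bd}+\pi(abc),\ \xi_0+\pi(bcd)\big)\ge\mu+3\xi_0.$$
So $t(b,a,d)\ge\mu$, and by symmetry $t(a,d,c)\ge\mu$. We delete $b$ and $c$.

By the ultrametric inequality for $t$, a corner at either end of the shortcut has weight at least $\mu$ after the deletion if and only if it did before. The claim follows.

Form the graph whose vertices are the nonvertical lines. Two of them are adjacent if they meet, and the edge has the weight of the corresponding corner. This graph is connected. A closed walk in it yields a closed walk of intersection points. If two consecutive points coincide, we insert another point of their line, which creates a corner of infinite weight.

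Let $h(L)$ be the maximum, over all paths from $L$ to $L_2$, of the smallest weight on the path. In particular $h(L_2)=\infty$. For an edge $LL'$ of weight $c$ we have $h(L)\ge\min(c,h(L'))$ by definition, and $c\ge\min(h(L),h(L'))$ by the claim. So
$$h(L),\ h(L'),\ c\quad\text{is balanced.}\tag{7}$$

Set $\rho_{jk}=\pi(fjk)$ on vertical lines, and $\rho_{jk}=h(jk)+\xi_{jk}$ on the others. We check (4). For $i=o$ it is a relation of $\pi$. For $i\ne o$ we may assume, by (3), that the lines $ij,ik,il$ are distinct. If one of them is vertical, then (4) is (7). If none is, we need that
$$h(ij)+t(k,i,l),\quad h(ik)+t(j,i,l),\quad h(il)+t(j,i,k)$$
is balanced. For finite $r_i$ this is the four point condition, by (7). For $r_i=\infty$, the three values of $h$ agree by (7), and $t(\cdot,i,\cdot)$ is an ultrametric. Finally, $\rho$ is infinite on $L_1$ and $L_2$, and $\rho_{oj}$ is finite for $j\notin L_1$. ∎

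*Proof of Theorem 2.4.* We find such an expression for $g_q(M)$, for every simple matroid $M$ of rank three. We use induction on the number of points, and then on the number of bases. There is nothing to prove for three points or for a superfiguration.

Otherwise, there is a point $x$ which is not a coloop and which lies on exactly $j\le2$ lines with three or more points. (If $M$ has a coloop, any other point will do.) Let $N=M\setminus x$. We claim that
$$\sum_{M'}g_q(M')=q^{3-j}\,g_q(N), \tag{8}$$
where $M'$ runs over the rank three extensions of $N$ in which $x$ lies on these $j$ lines.

For a prime power $q$, both sides count a realization of $N$ together with a vector in a subspace of dimension $3-j$.

For $q=0$, fix a valuation of $N$. By Lemma 2.5 its extensions in question form a tropically convex set. In the coordinates $e^{-\rho}$ this set is a closed cone. Its base is compact, and it is nonempty by Proposition 6.1, hence contractible. So the cone has compactly supported Euler characteristic zero. Integrating over the valuations of $N$ gives (8).

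On the left of (8), the extension by a loop contributes $g_q(N)$, and each parallel extension contributes $(q-1)g_q(N)$. This also holds for $q=0$. The remaining terms are $M$ itself and simple matroids with fewer bases. Solving for $g_q(M)$ completes the induction. ∎

**Example 6.2.** The only superfiguration on at most seven points is the Fano matroid $F_7$. Glynn's formula [Gly] reads
$$g_q(U_{3,7})=(q-1)^6(q-3)(q-5)(q^4-20q^3+148q^2-468q+498)-30\,g_q(F_7).$$
Since $g_q(F_7)$ is $(q-1)^6$ for even $q$ and zero for odd $q$, this identifies the polynomials of Theorem 2.4. The Fano matroid comes from the Latin square of order two, so Lemma 4.1 gives $g_0(F_7)=1$. Setting $q=0$ we obtain
$$\tilde\chi(\Lambda_7)=-(7470-30)=-7440,$$
in agreement with the computer calculation in [HJJS, Theorem 2.2].
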